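# A continuum of bounce radii and QNM convergence in Kerr

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the prolate and oblate bounce radii of Kerr are the two ends of a continuum. The Green's function at given angles, or in a given spherical multipole, receives contributions from highly damped quasinormal modes whose angular index is proportional to their overtone number. Each value of the ratio has its own optical metric and bounce radius. We derive the frequencies and residues of these modes, with error estimates, for every subextremal rotation, integer spin weight and $m\neq0$, and we find exactly where their sum converges. For spherical multipoles this region agrees with the known two-family region if and only if $a\le a_c\simeq0.686M$. At fixed angles the two-family region is too large for every $a>0$.

## I. Introduction

A sum of quasinormal modes (QNMs) represents the retarded Green's function of a black hole only in part of spacetime [1–3]. In Schwarzschild, that part is bounded by a light ray reflected at a bounce radius [4].

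Arnaudo and Withers [5] extended this picture to Kerr. They considered two QNM sequences, prolate and oblate, each with its own bounce radius, and intersected the two convergence regions. Their argument combines bouncing geodesics with residues fitted numerically for $s=-2$, $\ell=m=2$ at two rotations. Ciattaglia, Kuntz and Barausse [6] added the dependence on the polar angles. They obtained a sufficient condition for convergence under an assumption on the size of the residues, which they checked numerically. The prolate radius also appears in Oshita's study of the Stokes geometry [7], and both radii appear in Motohashi's study of Matsubara sums [8]. The large-overtone frequencies were analysed in [9–12].

These convergence criteria follow one or two angular eigenvalues to large damping. However, spheroidal harmonics depend on the frequency. A fixed spheroidal label therefore does not describe a fixed angular profile, and its contribution need not be causal by itself [13]. The response at given angles, or in a given spherical multipole, is a sum over angular eigenvalues, and we will see that the number which contribute grows linearly with the damping.

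To describe them, let $A$ be the angular eigenvalue and set
$$
\mu=a^2+\frac{A+s}{\omega^2}. \tag{1}
$$
The prolate sequence has $\mu\to a^2$ and the oblate one has $\mu\to0$. For real $\mu\in[0,a^2]$ define
$$
\mathcal R_\mu=(r^2+a^2)^2-\mu\Delta,\qquad x_\mu(r)=\mathrm{Re}\int_{r_c}^{r}\frac{\sqrt{\mathcal R_\mu}}{\Delta}\,dr . \tag{2}
$$
Here $\Delta=r^2-2Mr+a^2$, and $r_c$ is the zero of $\mathcal R_\mu$ in the open first quadrant, or $ia$ when $\mu=0$. The path stays in that quadrant, and the root is positive in the exterior. Thus $x_\mu$ is the tortoise coordinate of an optical metric with null rays $dt/dr=\pm\sqrt{\mathcal R_\mu}/\Delta$. Its zero defines the bounce radius $r^{\rm bounce}_\mu$. The values $\mu=0$ and $\mu=a^2$ give the two radii of [5].

Let $\theta_\mu=\arcsin(\sqrt\mu/a)$. Let $h_\mu(\theta)\ge0$ be the integral of $\sqrt{\mu-a^2\sin^2\theta}$ between $\theta$ and the belt $[\theta_\mu,\pi-\theta_\mu]$, with $h_\mu=0$ inside the belt. For a source at $(t',r',\theta')$ put
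$$
T_\mu=|x_\mu(r)|+|x_\mu(r')|-
\begin{cases}
0,&\text{spherical multipole},\\
h_\mu(\theta)+h_\mu(\theta'),&\text{fixed angles}.
\end{cases} \tag{3}
$$
In this notation the criterion of [5, 6] is $t-t'>\max\{T_0,T_{a^2}\}$.

Our results hold for $0<a<M$, integer $s$, integer $m\ne0$, exterior radii $r,r'$ and angles $\theta,\theta'\in(0,\pi)$.

1. **Spectrum.** For any $\delta>0$, the highly damped QNMs with bounded $\mathrm{Re}\,\omega$ and $\mathrm{Re}\,\mu\ge\delta$ form a two-dimensional lattice of simple poles. Every $\mu\in(0,a^2]$ is a limit along a ray of the lattice. The frequencies and residues are given in (29) and (30).

2. **Bounce radii.** The radius $r^{\rm bounce}_\mu$ increases strictly with $\mu$. This proves the ordering of the oblate and prolate radii found numerically in [5, 6].

3. **Convergence.** Let $0<\mu_1<\mu_2\le a^2$. The sum over lattice modes with $\mu\in[\mu_1,\mu_2]$ converges absolutely if $t-t'>\max_{[\mu_1,\mu_2]}T_\mu$. Its terms are unbounded if the inequality is reversed. The combined region is therefore
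$$
t-t'>T\equiv\max_{0\le\mu\le a^2}T_\mu . \tag{4}
$$
For $t-t'<T$ the complete QNM series at fixed $m$ diverges, in any order of its terms.

4. **Comparison with two families.** For spherical multipoles, $T=\max\{T_0,T_{a^2}\}$ at all radii if and only if $a\le a_c\simeq0.686M$. At fixed angles, $T>\max\{T_0,T_{a^2}\}$ on a nonempty open set of configurations for every $a$.

The sufficiency statement concerns the lattice modes. We do not prove that (4) suffices for the remaining QNMs, which are listed in Section VI.

Section II fixes conventions. Section III treats the optical geometries, and Section IV derives the spectrum. Section V finds the convergence regions, and Section VI discusses the prolate limit and open questions.

## II. Setup

The horizons are $r_\pm=M\pm\sqrt{M^2-a^2}$, with $\kappa_\pm=(r_+-r_-)/(4Mr_\pm)$ and $\Omega_+=a/(2Mr_+)$. We write
$$
k=i\omega,\qquad \sigma=\mathrm{Re}\,k=-\mathrm{Im}\,\omega .
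$$
For $\psi=\Delta^{(s+1)/2}R$, the radial Teukolsky equation [14] becomes
$$
\Delta^2\psi''=\left[k^2\mathcal R_\mu-2k\,(2iMamr+sC)-\big(am+is(r-M)\big)^2-(M^2-a^2)\right]\psi, \tag{5}
$$
where $C=r^3-3Mr^2+a^2r+Ma^2$. The angular equation is
$$
\frac{(\sin\theta\,S')'}{\sin\theta}=\left[k^2(\mu-a^2\sin^2\theta)-2iaks\cos\theta+\frac{(m+s\cos\theta)^2}{\sin^2\theta}\right]S. \tag{6}
$$

Let $[f_1,f_2]=f_1f_2'-f_1'f_2$. Let $\psi_{\rm in}$ be ingoing at $r_+$ and $\psi_{\rm up}$ outgoing at infinity, with the frequency cut on the negative imaginary axis. Omitting factors independent of $\omega$, the radial Green's function and the QNM sum at fixed $m$ are
$$
g=\frac{\psi_{\rm in}(r_<)\psi_{\rm up}(r_>)}{[\psi_{\rm up},\psi_{\rm in}]},\qquad
G^{\rm QNM}=-i\sum_{\rm modes}e^{-i\omega(t-t')}\,\Pi\;\mathrm{Res}\,g . \tag{7}
$$
A mode is a pair $(\omega,A)$, and the residue is taken along its angular branch. The angular weight, at fixed angles or in the spherical multipole $\ell$, is
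$$
\Pi(\theta,\theta')=\frac{S(\theta)S(\theta')}{\int S^2\sin\theta\,d\theta},\qquad
\Pi_\ell=\frac{\left(\int SY\sin\theta\,d\theta\right)^2}{\int S^2\sin\theta\,d\theta}. \tag{8}
$$
Here $Y(\theta)$ is the real, unit-normalised polar part of ${}_sY_{\ell m}$.

We take $\sigma\to\infty$ with $|\mathrm{Re}\,\omega|\le B$ and $\mathrm{Re}\,\mu\ge\delta$, for arbitrary fixed $B,\delta>0$. Integrating (6) against $\bar S\sin\theta$ gives
$$
\mu=a^2\langle\sin^2\theta\rangle-\mathcal E/k^2+O(\sigma^{-1}),\qquad \mathcal E\ge0 .
$$
The condition $\mathrm{Re}\,\mu\ge\delta$ forces $\mathcal E=O(\sigma^2)$. Since $\arg k=O(\sigma^{-1})$, it is enough to work in the range
$$
\mathrm{Im}\,k=O(1),\qquad \mathrm{dist}\big(\mu,[\delta,a^2]\big)=O(\sigma^{-1}). \tag{9}
$$

Equation (5), and equation (6) written for $y=\sqrt{\sin\theta}\,S$, have the form $f''=(k^2q_0+kq_1+q_2)f$. Call a path *progressive* if it avoids the zeros of $q_0$ and $\mathrm{Re}\int\sqrt{q_0}$ has positive derivative along it. We use the Liouville–Green theorem [15, Chs. 6 and 10]. If a solution is recessive at the start of a progressive path, or has the following form there, then along the whole path
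$$
f\propto q_0^{-1/4}\exp\int\left(k\sqrt{q_0}+\frac{q_1}{2\sqrt{q_0}}\right)\,\big[1+O(\sigma^{-1})\big], \tag{10}
$$
and the corresponding formula holds for $f'$.

The path may start at $r=\infty$ or at $r_+$. At $r_+$ the error integral converges when the last term of (5) is taken as the perturbation, because that term contributes $-\frac14(r-r_+)^{-2}$ to $\psi''/\psi$.

Paths constructed at one real $\mu$ remain progressive nearby, so compactness makes the estimates uniform in (9). The errors are holomorphic in $(k,\mu)$. By Cauchy's estimate, their derivatives $\partial_k$ and $\sigma^{-1}\partial_\mu$ are also $O(\sigma^{-1})$.

## III. Optical geometries

In this section $\mu\in[0,a^2]$ is real.

### A. A circle through the turning points

We trade $\mu$ for a parameter $\tau$ by setting
$$
w=\frac{2\sqrt{M^2\tau^2-a^2}}{1-\tau},\qquad \mu=\tau w^2,\qquad D^2=M^2\tau^2+a^2+\frac{2(M^2\tau^2-a^2)}{1-\tau}. \tag{11}
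$$
Each of $\mu$, $D$ and $w/\tau$ increases with $\tau$. The range $0\le\mu\le a^2$ corresponds to $a/M\le\tau\le\tau_1<1$, where
$$
a=\frac{2M\tau_1^{3/2}}{1+\tau_1},\qquad w(\tau_1)=\frac{2M\tau_1}{1+\tau_1}. \tag{12}
$$
Throughout this range, $\sqrt\mu\le w<2M\tau$ and $D\ge\sqrt2M\tau$.

Put $z=r-M\tau$ and $v=z+D^2/z+2M\tau$. Then $zv=r^2+a^2+\frac12(1-\tau)w^2$, and squaring gives
$$
\mathcal R_\mu=z^2(v^2-w^2). \tag{13}
$$
On the circle $z=De^{i\phi}$ we have $v=2\,\mathrm{Re}\,r$. The zeros with $v=w$ are therefore $r_c$ and $\bar r_c$, at angles $\pm\phi_c$ with $\pi/2<\phi_c<\pi$.

The other two zeros have $v=-w$. They are either a conjugate pair on the circle or real. Real zeros are nonpositive, since $\mathcal R_\mu=(r^2+a^2)(r^2+a^2-\mu)+2M\mu r$. Join these two zeros by the arc or real segment $\tilde\gamma$ passing through $z=-D$. On $\tilde\gamma$ we have $\mathrm{Re}\,r\le0$, and $dr/\sqrt{\mathcal R_\mu}$ is imaginary.

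On the circle,
$$
\frac{dr}{\sqrt{\mathcal R_\mu}}=\frac{i\,d\phi}{\sqrt{v^2-w^2}},\qquad
\frac{\sqrt{\mathcal R_\mu}}{\Delta}\,dr=\frac{i\sqrt{v^2-w^2}}{b}\,d\phi, \tag{14}
$$
where
$$
b=\frac{\Delta}{z^2}=1-\frac{2M(1-\tau)}{D}e^{-i\phi}-\frac{\Delta_0}{D^2}e^{-2i\phi},\qquad \Delta_0=-\Delta(M\tau).
$$
We have $\Delta_0>0$ because $r_-<a\le M\tau<r_+$. The signs we need are
$$
\mathrm{Im}\,b>0\quad(0<\phi<\phi_c),\qquad \mathrm{Re}\,b>0\quad(\pi/2\le\phi\le\pi). \tag{15}
$$
For the first, $D\cos\phi>-M\tau$ on that arc, so
$$
\frac{D^3\,\mathrm{Im}\,b}{2\sin\phi}=M(1-\tau)D^2+\Delta_0D\cos\phi>M\big[(1-\tau)D^2-\tau\Delta_0\big]=M(M^2\tau^2-a^2)\ge0 .
$$
For the second, $\mathrm{Re}\,b$ is concave in $\cos\phi$. Its values at $\phi=\pi/2$ and $\phi=\pi$ are $1+\Delta_0/D^2$ and $\Delta(M\tau-D)/D^2$, both positive.

### B. Bounce radii

The circle meets the positive axis at
$$
r_0(\mu)=M\tau+D,
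$$
which increases strictly from $r_0(0)=(1+\sqrt2)a$. Differentiate (2) in $\mu$. By (14), the arc from $r_c$ to $r_0$ contributes nothing to the real part, so
$$
\partial_\mu x_\mu(r)=-\tfrac12\,\xi_\mu(r),\qquad \xi_\mu(r)=\int_{r_0}^{r}\frac{dr}{\sqrt{\mathcal R_\mu}}=\int_D^{z}\frac{dz}{z\sqrt{v^2-w^2}}. \tag{16}
$$

By (14) and (15), $\mathrm{Re}\int\sqrt{\mathcal R_\mu}\,dr/\Delta$ increases along the arc from $r_0$ to $r_c$. Hence $x_\mu(r_0)<0$ whenever $r_0>r_+$. In every case,
$$
r^{\rm bounce}_\mu>\max\{r_+,r_0(\mu)\}. \tag{17}
$$
At the bounce radius we therefore have $\partial_\mu x_\mu<0$ and $\partial_rx_\mu>0$. This proves result 2.

### C. Anti-Stokes lines

Let $X=\mathrm{Re}\int_{r_c}^r\sqrt{\mathcal R_\mu}\,dr/\Delta$ for complex $r$. Three lines $X=0$ leave $r_c$, and we follow them within the upper half-plane. We claim that for all $0<\mu\le a^2$:

* one line, the outer one, ends at $r^{\rm bounce}_\mu$;
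* one line, the inner one, ends in $(r_-,r_+)$;
* the third runs to infinity.

For $\mu=a^2$ this is the picture used in [9, 10].

First, no line meets another zero of $\mathcal R_\mu$. Inside the upper half of the circle $\mathrm{Im}\,v<0$, so past $\phi_c$ the root continues to $-i\sqrt{w^2-v^2}$. By (14) and (15), $X$ then increases along the circle from $r_c$ until it reaches $\tilde\gamma$, with a value $X_0>0$. If the remaining zeros are real, $X$ is single valued up to sign in the upper half-plane, and $|X|=X_0$ on $\tilde\gamma$. If they are complex, the monodromy of $X$ is generated by $X\to-X$ and $X\to2X_0-X$. Its values at the second zero are then odd multiples of $X_0$. In neither case can they vanish.

In a simply connected domain without poles, no such line is closed or recurrent [16, §§13–14]. Each line therefore escapes to infinity or meets the real axis transversally, away from $r_\pm$. Both behaviours persist under small changes of $\mu$. The destinations are thus independent of $\mu$, and we may find them at $\mu=a^2$.

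There $\tilde\gamma=[-w,0]$. Along the real axis, $\sqrt{\mathcal R_\mu}$ is positive on $(0,r_-)$ and negative on $(-\infty,-w)$. Hence $X\ge X_0$ on $(-\infty,r_-)$, and no line ends there. On each of $(r_-,r_+)$ and $(r_+,\infty)$ the function $X$ is strictly monotonic, so each interval receives at most one line. At large $|r|$ the integral is $\pm(r+2M\log r)+O(1)$, so at most one line escapes. There are three lines, and the claim follows.

### D. Periods

Let $\gamma$ run from $\bar r_c$ to $r_c$ through the real exterior. Define
$$
I=\frac1i\int_\gamma\frac{\sqrt{\mathcal R_\mu}}{\Delta}dr,\qquad
\Phi=\frac1i\int_\gamma\frac{2Mar\,dr}{\Delta\sqrt{\mathcal R_\mu}},\qquad
P=\int_{\theta_\mu}^{\pi-\theta_\mu}\sqrt{a^2\sin^2\theta-\mu}\;d\theta . \tag{18}
$$
These are real analytic on $(0,a^2]$, and $P$ has a simple zero at $a^2$. With a dot for $d/d\mu$, we now show that
$$
\frac{\pi}{\rho}\equiv I-\frac{\dot IP}{\dot P}>0,\qquad \Phi<0,\qquad \int_\gamma\frac{C\,dr}{\Delta\sqrt{\mathcal R_\mu}}=0. \tag{19}
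$$

*Positivity of $\rho$.* The integral
$$
\mathcal K(\alpha,\beta)=\int_\beta^\alpha\frac{dv}{\sqrt{(\alpha^2-v^2)(v^2-\beta^2)}}=\int_0^{\pi/2}\frac{d\vartheta}{\sqrt{\alpha^2\cos^2\vartheta+\beta^2\sin^2\vartheta}}
$$
decreases in both arguments, and $-\dot P=\mathcal K(a,\sqrt\mu)$. With $v_\pm=2M\tau\pm2D$, equation (14) gives
$$
-\dot I=\int_w^{v_+}\frac{dv}{\sqrt{(v^2-w^2)(v_+-v)(v-v_-)}} .
$$
Since $D\ge\sqrt2M\tau$, we have $|v_-|/v_+>1/9$, and so $v-v_-\ge(v+v_+)/9$. Therefore
$$
0<-\dot I\le3\,\mathcal K(v_+,w)\le-3\dot P .
$$
It follows that $\pi/\rho\ge I-3P$, and that $I-3P$ is nondecreasing.

At $\mu=0$ we have $P=2a$. With $\alpha_\pm=\arg(ia-r_\pm)$,
$$
I(0)=2a+\frac{\alpha_+}{\kappa_+}-\frac{\alpha_-}{\kappa_-}\ge2a+4M\alpha_+\ge2a+3\pi M .
$$
So $I-3P>0$, as required. In particular $P/I$ has negative derivative, and it falls from $2a/I(0)$ to zero.

*Sign of $\Phi$.* Cut the plane along $\gamma$ and $\tilde\gamma$. The root has the same sign at $r_+$ and $r_-$, with modulus $2Mr_\pm$. The two residues of the integrand of $\Phi$ therefore cancel, and there is none at infinity. A loop around $\gamma$ can thus be moved to $\tilde\gamma$, both for this integrand and for $dr/\sqrt{\mathcal R_\mu}$.

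The latter form has constant phase on $\tilde\gamma$. Hence $\Phi/(-2\dot I)$ is an average of $2Mar/\Delta$ over $\tilde\gamma$ with positive weight, or its value at the double zero if $\tilde\gamma$ is a point. The average is negative, because $\mathrm{Re}(\Delta/r)=(1+a^2/|r|^2)\,\mathrm{Re}\,r-2M<0$ there.

*The spin period.* With $F=(r^2+a^2)/\sqrt\Delta$, the last integrand in (19) is $d\log(F+\sqrt{F^2-\mu})$. Take the upper half of $\gamma$ along the real axis to $r_0$, passing just above $r_+$ if necessary, and then along the circle. On this path $F^2-\mu=\mathcal R_\mu/\Delta$ has nonpositive imaginary part, by (15). Both $F$ and $\sqrt{F^2-\mu}$ therefore stay in the closed fourth quadrant, and $F(r_c)=\sqrt\mu$. The logarithm changes by a real amount, which the lower half of $\gamma$ cancels.

## IV. QNM families

### A. Radial problem

We use the horizon monodromy, following [9, 10, 17], to obtain an exact formula for $g$.

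Let $\psi_+$ be the solution recessive at $r_+$, and $\psi_-$ the one recessive at $+\infty$. The real exterior is progressive for each, in opposite directions. We can therefore normalise them so that $[\psi_-,\psi_+]=2k$ and
$$
\psi_\pm=\frac{\Delta^{1/2}}{\mathcal R_\mu^{1/4}}e^{\pm U}\big[1+O(\sigma^{-1})\big],\qquad
U=\frac12\left(\int_{r_c}^r+\int_{\bar r_c}^r\right)\frac{k\mathcal R_\mu-2iMamr-sC}{\Delta\sqrt{\mathcal R_\mu}}\,dr . \tag{20}
$$
At fixed $r$ we have $\mathrm{Re}\,U=\sigma x_\mu(r)+O(1)$, where $x_\mu$ is evaluated at the nearest $\mu\in[\delta,a^2]$. By (18) and (19), the integrals based at $r_c$ and $\bar r_c$ are $U-iN/2$ and $U+iN/2$, with
$$
N=kI-im\Phi . \tag{21}
$$

First continue $\psi_{\rm up}$ in frequency through $\mathrm{Re}\,\omega>0$. The direction in which it is recessive rotates through the upper half $r$-plane to $\arg r=\pi$. Section III C provides a progressive path starting there. It runs horizontally at large $\mathrm{Im}\,r$, and then descends just to the left of the infinite and inner lines.

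Similarly, $\psi_+$ and $\psi_-$ are carried from the real axis along the two sides of the outer line. Each of the three solutions is then recessive in one sector at $r_c$, and obeys (10) on both lines bounding that sector. This fixes their three Wronskians to relative order $\sigma^{-1}$. They consequently obey the Airy connection formula, $\psi_{\rm up}\propto e^{-iN/2}\psi_+-ie^{iN/2}\psi_-$, with relative errors $O(\sigma^{-1})$ in the coefficients. We write
$$
\psi_{\rm up}\propto u\equiv\psi_-+\zeta\psi_+,\qquad \zeta=ie^{-iN}\big[1+O(\sigma^{-1})\big]. \tag{22}
$$

The same progressive path continues beside the inner line, across $(r_-,r_+)$, and on to $\bar r_c$. Returning from there to the exterior completes one anticlockwise circuit of $r_+$. The connection formula at $\bar r_c$ shows that the continuation of $u$ around this circuit is proportional to
$$
\psi_-+\tilde\zeta\psi_+,\qquad\tilde\zeta=-ie^{iN}\big[1+O(\sigma^{-1})\big]. \tag{23}
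$$

At $r_+$, the exponents of $\psi_+$ and $\psi_{\rm in}$ are $\frac12\pm\nu$, with $2\nu=s+(k-im\Omega_+)/\kappa_+$. The ratio of their monodromies is
$$
E=e^{4\pi i\nu}=e^{-2\pi(\omega-m\Omega_+)/\kappa_+}.
$$
For $E\ne1$, write $\psi_{\rm in}\propto\psi_-+\zeta_{\rm in}\psi_+$. Then $\tilde\zeta-\zeta_{\rm in}=E(\zeta-\zeta_{\rm in})$. Solving for $\zeta_{\rm in}$ and substituting in (7) gives
$$
g=\frac1{2k}\left[\psi_+(r_<)\,u(r_>)-\frac{1-E}{\zeta-\tilde\zeta}\,u(r)\,u(r')\right],\qquad \zeta-\tilde\zeta=2i\cos N+O(\sigma^{-1}). \tag{24}
$$
The first equation is exact and extends analytically to $E=1$. Its only possible poles in the range (9) are the zeros of $\zeta-\tilde\zeta$.

For the continuation through $\mathrm{Re}\,\omega<0$, reflect all paths in the real axis. This exchanges the leading terms of $\zeta$ and $\tilde\zeta$, and replaces $E$ by $E^{-1}$.

### B. Angular problem

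We need estimates that remain uniform when the turning points merge at $\mu=a^2$. We obtain them from a Wronskian identity for four solutions, a device from exact WKB analysis [18].

The root $p=\sqrt{\mu-a^2\sin^2\theta}$ is single valued on an annulus around the belt $[\theta_\mu,\pi-\theta_\mu]$. Take it positive to the left of the belt, and let $H=\mathrm{Re}\int_{\theta_\mu}^\theta p\,d\theta$ at the nearest $\mu\in[\delta,a^2]$. On the real axis $H=-h_\mu$, while $H>0$ just above and below the belt. Four lines $H=0$ separate these four regions. Let $\mathcal Y_\pm$ be the two expressions (10), scaled to have size $e^{\pm\sigma H}$.

Let $y_1$ and $y_3$ be the solutions regular at $\theta=0$ and $\theta=\pi$. Up to a small fixed angle, the bracket in (6) has positive real part, so $\mathrm{Re}(\sin\theta\,\bar SS')$ increases from zero. At that angle the decreasing WKB component of $y_1$ is thus at most comparable to the increasing one, and further on it is exponentially negligible. So $y_1$ has the form $\mathcal Y_+$ in its region, and likewise $y_3$.

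Define $y_2$ and $y_4$ by the data of $\mathcal Y_-$ at $\pi/2\pm i\eta$, for small fixed $\eta$. Each $y_j$ obeys (10) on the two lines bounding its region. One circuit of the annulus multiplies $\mathcal Y_-$ by $-e^{\pm2ikP}$, because the term in $s\cos\theta$ has zero period by parity. Therefore
$$
[y_1,y_3][y_2,y_4]=[y_1,y_2][y_3,y_4]-[y_1,y_4][y_3,y_2]=4k^2\big[1+e^{\pm2ikP}+O(\sigma^{-1})\big]. \tag{25}
$$
The right side has simple zeros in $\mu$ at
$$
kP(\mu)=\pi\left(L+\tfrac12\right)+O(\sigma^{-1}),\qquad L\in\mathbb Z. \tag{26}
$$

We must decide which factor on the left of (25) vanishes. At such a zero, $\mathrm{Re}[k^2(a^2-\mu)]$ has the sign of $L+\frac12$, and its modulus is at least a constant times $\sigma$.

* If $L<0$, write the first two terms in the bracket of (6) as $k^2(\mu-a^2)+(ka\cos\theta-is)^2+s^2$. The bracket has positive real part on $(0,\pi)$, so no solution is regular at both poles.
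* If $L\ge0$, put $\theta=\pi/2+i\vartheta$. Then $y_{\vartheta\vartheta}=[k^2(a^2-\mu)+(ka\sinh\vartheta+s)^2+O(1)]y$, so $\mathrm{Re}(\bar yy_\vartheta)$ increases. This quantity is positive for $y_4$ at $\vartheta=-\eta$ and negative for $y_2$ at $\vartheta=\eta$. Hence $[y_2,y_4]\neq0$.

The angular eigenvalues in the range (9) are thus exactly the solutions of (26) with $L\ge0$, and they are simple.

Next we bound the weights. At an eigenvalue, $y_3=[1+O(\sigma^{-1})]y_1$ and $|\partial_\mu[y_1,y_3]|=|k^2\int y_1y_3\,d\theta|$. Differentiating (25) then shows that $[y_2,y_4]\int y_1^2\,d\theta$ has modulus comparable to $\sigma$.

Along the real axis away from the poles, or along the vertical segment, $|y|+|y'|/\sigma$ grows by at most $\exp(\sigma\int|dH|+o(\sigma))$. This follows from the Liouville–Green estimates away from the turning points, together with Grönwall's inequality in arbitrarily small neighbourhoods of them.

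Carrying $y_2$ and $y_4$ to $\pi/2$ gives $|[y_2,y_4]|\le e^{o(\sigma)}$, and so $|\int y_1^2\,d\theta|\ge e^{-o(\sigma)}$. On the real axis the same bound gives $|y_1|\le e^{-\sigma h_\mu+o(\sigma)}$, while close to each pole $|S|$ decreases towards the pole. Thus, uniformly in (9),
$$
|\Pi(\theta,\theta')|\le e^{-\sigma[h_\mu(\theta)+h_\mu(\theta')]+o(\sigma)},\qquad |\Pi_\ell|\le e^{o(\sigma)}. \tag{27}
$$

For $\mu$ in a compact subset of $(0,a^2)$ the turning points are simple, and the uniform Airy approximation applies [15, Ch. 11]. Put $\Theta=a^2\sin^2\theta-\mu$. Inside the belt, after a rescaling of order one,
$$
y_1=\Theta^{-1/4}\left[2\cos\left(\chi-\tfrac\pi4\right)+O(\sigma^{-1})\right],\qquad
\chi=\int_{\theta_\mu}^\theta\left(k\sqrt\Theta+\frac{ias\cos\theta}{\sqrt\Theta}\right)d\theta .
$$
Outside the belt, $|y_1|$ is comparable to $e^{-\sigma h_\mu}$. The norm is $\int y_1^2\,d\theta=4|\dot P|+o(1)$.

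In the overlap with a smooth function, the interior of the belt contributes $O(\sigma^{-1})$ by integration by parts. Since $\int_{\mathbb R}\mathrm{Ai}=1$, each turning point contributes $2\sqrt{\pi/(\sigma|\Theta'|)}$ times the value of the function there. The relative sign is $(-1)^L$, by (26). Hence
$$
\Pi_\ell=\frac{\pi\left[Y(\theta_\mu)+(-1)^LY(\pi-\theta_\mu)+o(1)\right]^2}{2a^2\sigma\,|\dot P|\cos\theta_\mu}. \tag{28}
$$

As a check, sum the leading term over $L$ using $|dL|=\sigma|\dot P|\,d\mu/\pi$. The result is $\int_0^\pi Y^2\sin\theta\,d\theta=1$. At large damping, a fixed spherical multipole is therefore spread over the whole interval $0<\mu<a^2$.

### C. Frequencies and residues

By (24) and (26), a QNM solves
$$
kI-im\Phi=\pi\left(n+\tfrac12\right)+O(\sigma^{-1}),\qquad kP=\pi\left(L+\tfrac12\right)+O(\sigma^{-1}).
$$
This pair is a highly damped counterpart of the eikonal conditions of [19]. Define real numbers $\mu_{Ln}$ and $\sigma_{Ln}$ by
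$$
\frac{P(\mu_{Ln})}{I(\mu_{Ln})}=\frac{L+\frac12}{n+\frac12},\qquad\sigma_{Ln}=\frac{\pi(n+\frac12)}{I(\mu_{Ln})}.
$$
Since $P/I$ has negative derivative, these numbers are unique. For the same reason, every solution has $k-\sigma_{Ln}$ and $\sigma_{Ln}(\mu-\mu_{Ln})$ bounded.

In these two variables the system is linear up to a holomorphic error $O(1/n)$. Its determinant is $I\dot P-\dot IP=\pi\dot P/\rho\ne0$. For large $n$ there is therefore exactly one solution for each $(L,n)$, and
$$
\omega_{Ln}=\frac{m\rho\,\Phi}{\pi}-\frac{i\pi(n+\frac12)}{I}+O(1/n), \tag{29}
$$
with all functions evaluated at $\mu_{Ln}$. The error is uniform for $\mu_{Ln}\ge\delta$. As $L/n$ increases from $0$ to $2a/I(0)$, the limiting value of $\mu$ falls from $a^2$ to $0$.

Formula (29) holds for both frequency continuations. Since $\Phi<0$, the real part has the sign $\epsilon=-\mathrm{sgn}\,m$ and stays away from zero. Each pair $(L,n)$ thus gives exactly one pole on the physical sheet. At that pole $|E^\epsilon|$ is bounded by a constant less than one.

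Along an angular branch, (26) gives $dN/dk=\pi/\rho+O(1/n)$. The pole of (24) is therefore simple, and
$$
\mathrm{Res}\,g=-\epsilon\,\frac{(-1)^n\rho}{4\pi k}\,(1-E^{\epsilon})\,u(r)\,u(r')\,\big[1+O(1/n)\big],\qquad
u=\psi_-+\big[(-1)^n+O(1/n)\big]\psi_+ . \tag{30}
$$
This completes result 1. By (20),
$$
|\mathrm{Res}\,g|\le\frac{\rm const}{n}\,e^{\sigma(|x_\mu(r)|+|x_\mu(r')|)}, \tag{31}
$$
and the two sides are comparable when $x_\mu(r)$ and $x_\mu(r')$ stay away from zero.

## V. Combined regions of convergence

### A. Convergence and divergence

Consider the modes with $\mu_{Ln}\in[\mu_1,\mu_2]$. By (27) and (31), each term of (7) is at most
$$
\exp\big[-\sigma(t-t'-T_{\mu_{Ln}})+o(\sigma)\big].
$$
Here $\sigma$ is comparable to $n$, and there are $O(n)$ modes for each $n$. The sum converges absolutely for $t-t'>\max_{[\mu_1,\mu_2]}T_\mu$.

Suppose instead that $t-t'$ is below this maximum. Then $T_\mu>t-t'$ on an open subinterval. Choose $\mu_0$ in it, avoiding the countably many values excluded below, and let $n\to\infty$ with $\mu_{Ln}\to\mu_0$. By result 2, each of $x_\mu(r)$ and $x_\mu(r')$ vanishes for at most one $\mu$. Excluding these values makes (31) sharp. It remains to show that (27) is sharp along a subsequence.

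For a spherical multipole, exclude the zeros of $Y(\theta_\mu)$. The bracket in (28) then has a nonzero limit for at least one parity of $L$.

At fixed angles, exclude the values for which $\theta$ or $\theta'$ is a turning point. An angle outside the belt already gives the required size. For an angle inside it, we must keep $\cos(\chi-\pi/4)$ away from zero. Take $L$ even. At the equator, $\chi-\pi/4$ is $\pi L/2$ plus an imaginary number, up to $o(1)$, so the cosine is not small.

For any other angle, measure $\chi$ from the nearer turning point, and let $\varphi=\int\sqrt\Theta\,d\theta$ over the same range. The quantisation conditions show that $L\to L+2$ at fixed $n$ changes $\chi$ by
$$
\frac{2\rho}{\dot P}\big(I\dot\varphi-\dot I\varphi\big)+o(1).
$$
This function is analytic for $0<\mu<a^2\sin^2\theta$ and vanishes like a square root at the upper end, so it is not constant. Exclude the values of $\mu$ where it lies in $\frac\pi2\mathbb Z$. Among three consecutive even values of $L$, the cosine at each angle can then be small for at most one. At least one of the three works for both angles.

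In both cases there are infinitely many terms of size $\exp[\sigma(T_{\mu_0}-t+t')+o(\sigma)]$, which is unbounded. This proves result 3. Since $T_\mu$ is continuous at $\mu=0$, letting $\mu_1\to0$ gives (4).

### B. Spherical multipoles

Here $T_\mu$ is the largest of
$$
|x_\mu(r)-x_\mu(r')|,\qquad x_\mu(r)+x_\mu(r'),\qquad -x_\mu(r)-x_\mu(r').
$$
The first decreases with $\mu$, by (2).

For the other two, note that $\xi_\mu$ in (16) increases with $z>0$ and is odd under $z\to D^2/z$. So $\xi_\mu(r)+\xi_\mu(r')$ has the sign of $(r-M\tau)(r'-M\tau)-D^2$, which decreases strictly with $\tau$. It vanishes when
$$
(1-\tau)\big[rr'-M\tau(r+r')-a^2\big]=2(M^2\tau^2-a^2). \tag{32}
$$
Thus $x_\mu(r)+x_\mu(r')$ has at most one stationary point in $\mu$, and it is a strict minimum. We conclude that
$$
T=\max\{T_0,\;T_{a^2},\;T_{\mu_*}\}, \tag{33}
$$
where $\mu_*$ comes from the root of the quadratic (32) in $a/M<\tau<\tau_1$. If there is no such root, the last entry is dropped.

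There is no root when $r,r'\ge r_0(a^2)$. By (11) and (12),
$$
r_0(a^2)=M\tau_1\left(1+\sqrt{\frac{3+\tau_1}{1+\tau_1}}\right). \tag{34}
$$
As $a$ runs from $0$ to $M$, this radius increases from $0$ to $(1+\sqrt2)M$, while $r_+$ decreases from $2M$ to $M$. They cross once, at $\tau_1\simeq0.698$, which defines $a_c\simeq0.686M$.

For $a\le a_c$, every exterior point lies beyond $r_0(a^2)$. The formula of [5] then gives the threshold of the entire continuum.

For $a>a_c$, take $r=r'$ with
$$
\max\{r_+,(1+\sqrt2)a\}<r<\min\{r_0(a^2),\,r^{\rm bounce}_0\}. \tag{35}
$$
This interval is nonempty, by (17) and the monotonicity of $r_0$. In it, $x_\mu(r)<0$ for all $\mu$, and $r=r_0(\mu_*)$ for an interior $\mu_*$. Hence $T_{\mu_*}>\max\{T_0,T_{a^2}\}$. By continuity the same holds on an open set of pairs $(r,r')$. For these pairs there is an interval of times inside the two-family region in which the QNM series of every spherical multipole diverges.

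### C. Fixed angles

Let $r$ and $r'$ lie between $\max\{r_+,(1+\sqrt2)a\}$ and $r_0^{\rm bounce}$. By (17), this range is nonempty for every $a$. Suppose the two points are not both equatorial. Then
$$
2\,\partial_\mu T_\mu=\xi_\mu(r)+\xi_\mu(r')-2\dot h_\mu(\theta)-2\dot h_\mu(\theta'), \tag{36}
$$
where $2\dot h_\mu$ is the integral of $(\mu-a^2\sin^2\theta)^{-1/2}$ between the given angle and the belt.

For small $\mu$ both angles lie in the belt, and (36) is positive. As $\mu\to a^2$ an angular integral diverges, and (36) tends to $-\infty$. The maximum of $T_\mu$ therefore strictly exceeds both endpoint values, so neither the prolate nor the oblate geometry sets the threshold. This completes result 4.

The maximum has a geometric meaning. Outside the belt, the functions $t\pm x_\mu(r)\pm h_\mu(\theta)$ solve the eikonal equation of the four-dimensional Kerr metric. They are the separated solutions used by Pretorius and Israel [20]. The vanishing of (36) equates the real radial and angular Mino times [21], as for a null geodesic with zero axial angular momentum.

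## VI. Discussion

The prolate sequence is the case of fixed $L$. There (26) gives $A=(2L+1)ia\omega+O(1)$, and (29) reduces to the spectrum of Keshet and Hod [9], with spacing $\rho=\pi/I(a^2)$. Equation (30) proves the prolate convergence region of [5], and with (27) it removes the assumption made in [6] for that sequence.

It also refines the fitted residue of [5]. When both points are outside the bounce radius,
$$
\mathrm{Res}\,g\propto\frac{(-1)^n}{n}\left(1-c\,e^{2\pi i\epsilon\rho n/\kappa_+}\right)e^{\rho n[x_{a^2}(r)+x_{a^2}(r')]}\big[1+O(1/n)\big],
$$
where $|c|=\exp[-2\pi|m|(\Omega_++\rho|\Phi|/\pi)/\kappa_+]$. The extra factor is the thermal factor in the transmission amplitude of Keshet and Neitzke [10]. The leading sum is therefore a combination of two logarithms. One has the bouncing singularities found in [5]. The other has the same sequence displaced by $2\pi i\epsilon/\kappa_+$, with relative strength $|c|$. It realises one of the horizon windings listed there as candidates.

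The oblate threshold $T_0$ has appeared here as a limit of lattice modes. It is therefore necessary for every $s$ and $m\ne0$, whether or not a separate oblate sequence exists. The oblate sequence of [5, 11] has $\mathrm{Re}\,\omega\to m\Omega_+$, on the other side of the cut, and is not part of the lattice.

Three questions remain open.

* Our estimates are not uniform as $\mu\to0$, where the radial turning points merge at $\pm ia$. They do not cover the oblate sequence, modes with $\mathrm{Re}\,\mu\le0$, or modes with large real frequency. For the complete series we have proved divergence before $T$, and these other modes could delay convergence further.
* For $m=0$ the lattice approaches the cut, and (29) does not decide on which sheet each pole lies.
* We have studied the series term by term. Grouped or resummed versions of it may converge earlier.
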